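\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\bg}{\overline{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\heading}[2]{\begin{center}\textbf{#1. #2}\end{center}\setcounter{section}{#1}\setcounter{equation}{0}}

\begin{document}

\begin{center}
{\large\textbf{A Sharp Hoop Criterion without Spherical Symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Khuri showed that a spherically symmetric ball contains an apparent horizon when its matter density, plus a multiple of the product of its boundary null expansions, exceeds $\frac32\mathrm{Rad}/\mathrm{Vol}$. We prove a criterion with the same constants and no symmetry or slicing condition, taking the radius to be the isoperimetric one. The constant $\frac32$ is optimal. The conclusion is a closed surface on which one of the null expansions, or their sum, is negative. If the matter term alone exceeds twice the threshold, there is a future or past trapped surface.
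\end{abstract}

\heading{1}{Introduction}

Thorne's Hoop Conjecture [1] predicts that matter which is sufficiently concentrated in every direction forms a black hole. In spherical symmetry, criteria of this kind were first found for special slicings [2,3]. Khuri [4] removed the slicing condition. He showed, under the dominant energy condition, that a centered ball $B_r$ of proper radius $\mathrm{Rad}(B_r)$ contains a future or past apparent horizon if
\begin{equation}\label{old}
\min_{B_r}(\mu-|J|)+\frac{3}{32\pi}\theta_+\theta_-(r)>\frac32\,\frac{\mathrm{Rad}(B_r)}{\mathrm{Vol}(B_r)}.
\end{equation}
(The statement in [4] has $\mu\mp J(n)$ and specifies the time orientation. Its proof controls $\mu-J(w)$ with $|w|<1$, and gives the form quoted here.) He proposed removing the symmetry by means of a modified Jang equation.

Without symmetry, there are the criteria of Schoen and Yau [5] and of Hirsch, Kazaras, Khuri and Zhang [6], whose hypotheses are never met on maximal slices, and Yau's version with a boundary term [7]. These measure a body by a length, whereas $\mathrm{Vol}/\mathrm{Rad}$ is an area. Raulot [8] and Chow [9] bound $\min\theta_+\theta_-$ sharply by the intrinsic size of the boundary, but with no matter term. The closest results on area are Riemannian. They are the sharp width bound of Marques and Neves [10] for 3-spheres without stable minimal spheres, and the waist inequality of Liokumovich and Maximo [11], whose constant is not sharp. Our purpose is to prove a sharp nonspherical form of \eqref{old}, with both terms on the left.

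Let $(B,g,k)$ be smooth initial data on a closed 3-ball, with
\[
16\pi\mu=R+(\Tr\,k)^2-|k|^2,\qquad 8\pi J=\dv(k-(\Tr\,k)g).
\]
A \emph{closed surface} in $B$ means the smooth boundary $\Sigma$ of a compact domain in the interior. Its outward null expansions are $\theta_\pm=H\pm\Tr_\Sigma k$. It is future (past) trapped if $\theta_+<0$ ($\theta_-<0$). We call $\partial B$ untrapped if both of its expansions are positive.

For $U\subset B$, let $|U|$ be the volume and $P(U)$ the perimeter in the interior of $B$. The \emph{isoperimetric radius} (the reciprocal of the Cheeger constant) and the \emph{waist} are
\[
\mathrm{Rad}_I(B)=\sup_{0<|U|\le|B|/2}\frac{|U|}{P(U)},\qquad
\A(B)=\inf\frac12\sum_iP(U_i),
\]
where the infimum is over finite partitions of $B$ with all $|U_i|\le|B|/2$. So $\A(B)$ is the least area needed to cut $B$ into pieces of at most half its volume. Directly from the definitions,
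\begin{equation}\label{compare}
\frac{3}{4\A(B)}\le\frac32\,\frac{\mathrm{Rad}_I(B)}{\mathrm{Vol}(B)}.
\end{equation}

\textbf{Theorem 1.} \textit{Let $(B,g,k)$ satisfy $\mu>|J|$ and have untrapped boundary.}

(i) \textit{If}
\begin{equation}\label{new}
\min_B(\mu-|J|)+\frac{3}{32\pi}\min_{\partial B}\theta_+\theta_->\frac{3}{4\A(B)},
\end{equation}
\textit{in particular if the left side exceeds $\frac32\mathrm{Rad}_I(B)/\mathrm{Vol}(B)$, then $B$ contains a closed surface on which one of $\theta_+$, $\theta_-$, $\theta_++\theta_-$ is everywhere negative. Neither $\frac34$ nor $\frac32$ can be lowered.}

(ii) \textit{If $\min_B(\mu-|J|)>3/(2\A(B))$, then $B$ contains a future or past trapped surface.}\medskip

The third alternative in (i) gives a generalized trapped surface in the sense of Bray and Khuri [12]. It implies one of the first two if $k$ is everywhere nonnegative or everywhere nonpositive, for instance in time symmetry. It also does so in spherical symmetry, by comparison with a centered sphere. The threshold in \eqref{new} is $\frac23$ of that in \eqref{old} for a Euclidean ball, and $\frac12$ of it for a hemisphere. Like \eqref{old}, it can be exceeded by time-symmetric data.

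We do not decide whether the third alternative can be dropped in general, or whether the constant in (ii) is optimal. We also require the energy condition to be strict. Finally, $\mathrm{Rad}_I$ can exceed the proper radius, so \eqref{old} is not literally a special case of Theorem 1. It does follow from Theorem 2 below, as shown in Section 5.

\heading{2}{A Coupled Jang Equation}

The first step replaces the data by a larger Riemannian metric, with arbitrarily small loss in both terms of \eqref{new}.\medskip

\textbf{Theorem 2.} \textit{Let $(B,g,k)$ have untrapped boundary. Let $\varepsilon>0$, and let $\sigma:\mathbb R\to(0,\infty)$ be smooth and equal to $1$ near $0$. Then there are a smooth function $f$ vanishing on $\partial B$ and a smooth metric $\tilde g\ge\sigma(f)^2(g+\varepsilon^{-2}df^2)$ such that}
\[
\tilde R\ge\Lambda-\varepsilon\ \text{ in }B,\qquad \tilde H\ge\sqrt{\theta_+\theta_-}-\varepsilon\ \text{ on }\partial B,
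\]
\textit{where $\Lambda=\sigma(f)^{-2}\left(16\pi(\mu-|J|)+4f\,\Tr\,k+6f^2\right)$. If $B$ contains no future or past trapped surface, we may also require $|f|\le\varepsilon$. For spherically symmetric data, $\tilde g$ may be taken spherically symmetric.}\medskip

Warped Jang graphs and their curvature identity are due to Bray and Khuri [12]. Our scheme is modeled on OpenAI's work on the Penrose inequality [13]. The following ideas come from there: coupling the warping factor to a conformal factor, the resulting coercive identity, a penalty that bounds the conformal factor below, the use of weakly trapped sets, and estimates polynomial in a large parameter. That work produces nonnegative scalar curvature on an exterior region. Here a positive lower bound and the boundary term must both survive, which requires different boundary conditions and a second conformal change. We give the whole argument.

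Below, $N$ is large and $C$ denotes constants independent of $N$. Unmarked operations refer to $g$.\medskip

\textit{Step 1: identities.} For functions $f$ and $t$, put
\begin{gather*}
\phi=N^2e^{Nt},\quad W=\sqrt{1+\phi^2|df|^2},\quad u=\phi W,\quad v=\phi W^{-1}\nabla f,\\
\bg=g+\phi^2df^2,\quad Z=\log W+2t,\quad k'=k+fg,\\
T=\phi W^{-1}\nabla^2f-k',\quad S=T+N(v\otimes dt+dt\otimes v).
\end{gather*}
In the static spacetime $\bg-\phi^2dz^2$, the graph $z=f$ has induced metric $g$ and second fundamental form $h=S+k'=u^{-1}\mathrm{sym}\nabla(uv)$. Its unit normal $n$ satisfies $\partial_z=u(n-v)$. Evaluating the Einstein tensor on $\partial_z$ and $n$ gives
\[
\overline R=R+(\Tr\,h)^2-|h|^2-2\,\dv(h-(\Tr\,h)g)(v).
\]
Subtracting the constraint equations of $(g,k')$ and using the product rule, we obtain
\begin{equation}\label{id}
\begin{split}
\overline R-4\overline\Delta t-2|dt|_{\bg}^2={}&16\pi(\mu-J(v))+4f\,\Tr\,k+6f^2\\
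&+4v(f)+Q-2u^{-1}\dv(uF),
\end{split}
\end{equation}
where
\[
Q=|S|^2-(\Tr\,S)^2+(4N-2)|dt|_{\bg}^2,\qquad F=S(v)-(\Tr\,S)v+2\overline\nabla t.
\]
Write $v=se$ with $|e|=1$, and set $b=T(e,e)$ and $y=e(t)$. The tensor
\[
a=g^{-1}-\frac{2+N}{2+N|v|^2}\,v\otimes v
\]
has eigenvalue $1$ on $e^\perp$ and eigenvalue $\beta=2W^{-2}/(2+Ns^2)$ on $e$. Note that $\beta\le W^{-2}\le N\beta$. Our first equation is
\begin{equation}\label{e1}
a^{ij}T_{ij}=0\ \text{ in }B,\qquad f=0\ \text{ on }\partial B.
\end{equation}
It says that $\Tr_{e^\perp}T=-\beta b$. Since $dZ-k'(v)=T(v)+(2+Ns^2)dt$, a comparison of components then gives $F=a(dZ-k'(v))$.

With $x=b+Nsy$, equation \eqref{e1} also gives
\[
Q\ge(4N-2)|dt^\perp|^2+\beta\left(2x^2-\tfrac12\beta b^2+(4N-2-Ns^2)y^2\right).
\]
By Cauchy--Schwarz $\beta b^2\le x^2+2Ny^2$. As $(N-2)\beta\ge W^{-2}$, it follows that
\begin{equation}\label{Q}
Q\ge\tfrac12\beta^2b^2+|dt|_{\bg}^2.
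\end{equation}

On $\partial B$ take $e$ to be the outer normal $\nu$, so that $s$ has either sign. Then
\begin{equation}\label{bd}
\begin{split}
F\cdot\nu&=-s^2H+s\,\Tr_{\partial B}k+2W^{-2}t_\nu,\\
W^{-1}(H+2t_\nu)&=W(H-s\,\Tr_{\partial B}k+F\cdot\nu).
\end{split}
\end{equation}
The last quantity is $e^t$ times the mean curvature of $\partial B$ in $e^{2t}\bg$.

Fix a smooth $\eta$ with $\eta=1$ on $(-\infty,0]$, $\eta'<0$ on $(0,1)$, and $\eta=0$ on $[1,\infty)$. Put $p(t)=N^3\eta(Nt)-N^{-1}$ and $Y=(1-\eta(Z-N))\,a(k'(v))$. Our second equation is
\begin{equation}\label{e2}
-\dv(u(F+Y))=u\,(p(t)-v(f))\ \text{ in }B,\qquad (F+Y)\cdot\nu=p(t)\ \text{ on }\partial B,
\end{equation}
where $F+Y$ is read as $a(dZ-\eta(Z-N)k'(v))$. The unknowns are $f$ and $Z$. The relation $Z=\log W+2t$ determines $t$ smoothly from $Z$ and $df$.\medskip

\textit{Step 2: pointwise bounds.} The maximum principle for \eqref{e1} gives $|f|\le C$.

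We claim that $t>0$. At an interior minimum of $t$ we have $S=T$, so
\[
Q=|T_{\perp\perp}|^2+2|T_{e\perp}|^2+(2\beta-\beta^2)b^2.
\]
There $\nabla v=(1-v\otimes v)(T+k')$ and $dZ=(T+k')(v)$. Hence
\[
|T|_{\bg}+|\nabla v|\le C(1+\sqrt{NQ}),\qquad a(dZ,dZ)\le C(1+Q).
\]
Now regard $\bg$ as the metric of the graph of $f$ in $g+\phi^2dz^2$. At this point $d\phi=0$ and $\nabla^2\phi\ge0$, so the ambient sectional curvatures are at most $C$ and the second fundamental form is $T+k'$. Also $|\Tr_{\bg}T|=(W^{-2}-\beta)|b|\le|T|_{\bg}$. The Gauss equation therefore gives $\overline R\le C(1+\sqrt{NQ})$.

The derivative of $a$ with respect to $v$ is $O(\sqrt N)$, and differentiating $f$ in $Y$ adds a nonnegative multiple of $v(f)\ge0$ to $\dv\,Y$. Thus $-u^{-1}\dv(uY)\le CN(1+\sqrt Q)$. Since $\overline\Delta t\ge0$, equations \eqref{id} and \eqref{e2} yield
\[
p(t)\le CN(1+\sqrt Q)-\tfrac12Q\le CN^2.
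\]
At a boundary minimum $t_\nu\le0$, and \eqref{bd} gives $p(t)\le C$. In both cases $t>0$, so $\phi\ge N^2$.

Let $r$ be the distance to $\partial B$. Fix a collar $\{r\le r_0\}$ foliated by untrapped surfaces, and a constant $L$ with $Lr_0>\max|f|$. At a positive maximum of $\pm f-Lr$ in the collar we have $W\ge N^2L$, and \eqref{e1} gives $|s|H\le|\Tr_{e^\perp}k|+C\beta$ on the level set of $r$. This is impossible for large $N$. Hence
\begin{equation}\label{collar}
|f|\le Lr\ \text{ in }B,\qquad W\le1+L\phi\ \text{ on }\partial B.
\end{equation}

Finally $Z\le N+1$. Otherwise $F+Y=a(dZ)$ near a maximum point of $Z$. By \eqref{e2}, $p(t)\ge v(f)$ if that point is interior, and $p(t)\ge0$ if it is on the boundary. So $t\le1/N$, $\phi\le eN^2$ and $W\ge e^N$ there. On the boundary this contradicts \eqref{collar}. In the interior it gives the contradiction $v(f)=(W^2-1)/u>N^3$.\medskip

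\textit{Step 3: existence.} Fix $N$. Step 2 bounds $f$, $df$ and $Z$, so both equations are uniformly elliptic. The bounds persist when $k$ is replaced by $\lambda k$ with $0\le\lambda\le1$.

Suppose that $m=\max(|\nabla^2f|+|dZ|)\to\infty$ along a sequence of solutions. Dilate lengths and $f$ by $m$ about a maximum point, subtracting a constant from $f$. The coefficients become uniformly Lipschitz and the inhomogeneous terms tend to zero. By linear estimates, a subsequence converges locally in $C^2\times C^1$ on $\mathbb R^3$ or a half-space. The limit satisfies $a^{ij}f_{ij}=0$ and $\dv(u\,a(dZ))=0$. In the half-space case, extend $f$ by odd and $Z$ by even reflection.

The bounded function $Z$ is constant by the De Giorgi--Nash theorem. Then $a$ depends only on the bounded gradient $df$. The interior H\"older gradient estimate [14, Theorem 13.6], applied on large balls, shows that $f$ is affine. This contradicts $|\nabla^2f|+|dZ|=1$ at the base point. So $m$ is bounded, and solutions are bounded in $C^{2,\alpha}\times C^{1,\alpha}$.

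On this space define a map $(f,Z)\mapsto(f^*,Z^*)$ by freezing coefficients. That is, solve $a^{ij}(\phi W^{-1}f^*_{ij}-f^*g_{ij}-\lambda k_{ij})=0$ with $f^*|_{\partial B}=0$. Solve also \eqref{e2}, with $dZ^*$ in place of $dZ$ and $Z^*-Z$ added to the left side of the interior equation. By Schauder theory this is a compact homotopy, and its fixed points are the smooth solutions.

For $\lambda=0$ we have $f^*=0$. By the maximum principle the only fixed point is then $(0,2t_0)$, where $p(t_0)=0$. It is nondegenerate because $p'(t_0)<0$. The Leray--Schauder degree is thus $\pm1$, and a solution exists for $\lambda=1$. The same argument works in the spaces of radial functions.\medskip

\textit{Step 4: the exceptional set.} Integrate \eqref{e2}, using $u\,v(f)=W^2-1$. On the support of $\eta(Nt)$ we have $\phi\le eN^2$. With \eqref{collar} this gives
\[
\int_B(W^2-1)+\frac1N\int_Bu+\frac1N\int_{\partial B}u\le CN^5\int_BW+CN^7.
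\]
By Young's inequality,
\begin{equation}\label{int}
\int_BW^2+\int_Be^{Nt}W+\int_{\partial B}e^{Nt}W\le CN^{10}.
\end{equation}

Let $\hat g=e^{2\omega}\bg$ with $\omega=t+\log\sigma(f)$. Let $\mathfrak m$ be the sum of its volume and boundary area measures. The set $D=\{t\ge N^{-1/2}\}\cup\{Z\ge N\}$ contains the support of $Y$. At each of its points, either $t\ge N^{-1/2}$ or $W\ge e^{N-1}$. So \eqref{int} gives $\mathfrak m(D)<e^{-\sqrt N/2}$. Choose a smooth $0\le\zeta\le1$, equal to $1$ on $D$, whose support $D'$ obeys the same bound.

We have $|df|_{\bg}\le N^{-2}$ and, by \eqref{Q},
\[
|\overline\Delta f|=u^{-1}\left|\Tr_{\bg}(T+k')-Ns^2v(t)\right|\le CN^{-1}\sqrt{1+Q}.
\]
So $e^{2\omega}\hat R$ differs from the left side of \eqref{id} by at most $CN^{-1}(1+Q)$. Put $X=2e^{-2\omega}Y$. Then $|Y|_{\bg}+|X|_{\hat g}\le C\zeta$, and
\[
2u^{-1}\dv(uY)=e^{2\omega}\,\widehat{\dv}X+2Y(Nt-\omega).
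\]
Combining \eqref{id}, \eqref{Q}, \eqref{bd} and \eqref{e2}, we find
\begin{equation}\label{hat}
\begin{split}
\hat R&\ge\Lambda-CN^{-1/2}+\tfrac12e^{-2\omega}Q+\widehat{\dv}X-CN^2\zeta,\\
\hat H&\ge\sqrt{\theta_+\theta_-}-CN^{-1/2}-C\zeta.
\end{split}
\end{equation}
The second line uses $W(c_1-sc_2)\ge\sqrt{c_1^2-c_2^2}$, valid for $c_1\ge|c_2|$.\medskip

\textit{Step 5: removing the errors.} We first show that every smooth $\varphi$ satisfies
\begin{equation}\label{sob}
\|\varphi\|_{L^{3/2}(B,\bg)}+\|\varphi\|_{L^1(\partial B)}\le C\int_B\left(|d\varphi|_{\bg}+N\sqrt{1+Q}\,|\varphi|\right)dV_{\bg}.
\end{equation}
The boundary term is controlled by the trace inequality of $g$, since $|d\varphi|\le W|d\varphi|_{\bg}$ and $dV_{\bg}=W\,dV$.

For the other term, let $j$ be an integer. On $\{|Nt-j|<1\}$, the metric $\bg$ is uniformly equivalent to that of the graph of $N^2e^jf$ in the product $B\times\mathbb R$. The mean curvature of this graph is bounded there by $C(1+W^{-2}|b|)\le CN\sqrt{1+Q}$. Embed $(B,g)$ isometrically in a Euclidean space. The Michael--Simon inequality [15],
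\[
\|\varphi\|_{3/2}\le C\int\left(|d\varphi|+|\mathbf H||\varphi|\right)+C\int_\partial|\varphi|,
\]
then applies to each graph. Summing over a partition of unity in the variable $Nt$ proves \eqref{sob}.

For the rest of this step we work in $\hat g$. Put $V=N^{-1}(1+e^{-2\omega}Q)$ and $\|\xi\|^2=\int(8|d\xi|^2+V\xi^2)$. Apply \eqref{sob} to $e^{2\omega}\xi^4$ and use H\"older's inequality. This bounds the $L^6(B)$ and $L^4(\partial B)$ norms of $\xi$ by $CN^{3/2}\|\xi\|$. Hence $\|\xi\|_{L^4(\mathfrak m)}\le N^2\|\xi\|$.

Let $\mathcal L(\xi)=N^3\int\zeta\xi\,d\mathfrak m+\int X(\xi)$. Since $\mathfrak m(D')$ decays faster than any power of $N$, we have $|\mathcal L(\xi^2)|\le\frac12\|\xi\|^2$. By Lax--Milgram and elliptic regularity, there is a smooth $w$ with
\[
\int\left(8\langle dw,d\xi\rangle+Vw\xi\right)=\mathcal L((1+w)\xi)\quad\text{for all }\xi.
\]
Equivalently,
\begin{equation}\label{w}
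-8\hat\Delta w+Vw=(N^3\zeta-\widehat{\dv}X)(1+w),\qquad 8w_{\hat\nu}=(N^3\zeta+X\cdot\hat\nu)(1+w).
\end{equation}

Test with $\xi=(\pm w-l)_+$ for $0\le l\le1$, and let $q(l)=\mathfrak m(D'\cap\{\pm w>l\})$. We get $\frac12\|\xi\|^2\le2|\mathcal L(\xi)|$, so $\|\xi\|\le N^6q(l)^{1/2}$. Therefore
\[
q(l')\le N^{32}(l'-l)^{-4}q(l)^2\qquad(l'>l).
\]
By Stampacchia's iteration, $q$ and hence $\xi$ vanish for $l=CN^8\mathfrak m(D')^{1/4}$. Thus $\max|w|\to0$ as $N\to\infty$.

By \eqref{hat} and \eqref{w}, the metric $(1+w)^4\hat g$ has scalar curvature at least $\Lambda-o(1)$ and mean curvature at least $\sqrt{\theta_+\theta_-}-o(1)$. Multiplying it by a constant $1+o(1)$ gives $\tilde g$.\medskip

\textit{Step 6: smallness of $f$.} Write $f=f_N$, and suppose that $\max f_N\to c>0$ along a subsequence. We shall find a future trapped surface. The same argument for $(-f,-k)$ gives a past trapped surface if $\min f_N\not\to0$.

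Let $\Gamma$ be the set of subsequential limits of points $x_N$ with $f_N(x_N)\to c$. It is compact and nonempty, and lies in the interior by \eqref{collar}. We claim the following.

$(*)$ If $\varphi$ is smooth near $x_0\in\Gamma$, $d\varphi(x_0)\ne0$, and $\varphi|_\Gamma$ has a local minimum at $x_0$, then the level set of $\varphi$, oriented by $-\nabla\varphi$, has $\theta_+\le-2c$ at $x_0$.

After adding a quartic term and a constant, we may assume that the minimum is strict and $|\varphi|\le\frac14$ on a small closed ball. Take $x_N\to x_0$ as above. Choose $j_N\to\infty$ with $j_N\le N$ and $j_N(\max f_N-f_N(x_N))\to0$. The maximum points of $\exp(j_N(f_N-\max f_N))-\varphi$ on the ball then satisfy $f_N\to c$, and so converge to $x_0$. At these points $df_N$ is a positive multiple of $d\varphi$, and
\[
|df_N|\ge|d\varphi|/N,\qquad \nabla^2f_N/|df_N|\le\nabla^2\varphi/|d\varphi|.
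\]
So $W\to\infty$, and \eqref{e1} gives $(*)$ in the limit.

Let $\Gamma_\delta$ be the $\delta$-neighborhood of $\Gamma$, with $\delta$ small, and take a smooth domain $\Gamma\subset U_0\Subset\Gamma_\delta$. Choose a smooth function $\chi\le c/2$, equal to $c/2$ outside $\Gamma_\delta$, with $\theta_++2\chi<0$ on $\partial U_0$. The theorem of Andersson and Metzger [16, Theorem 3.1] provides a smooth embedded surface with $\theta_+=0$ between an inner barrier with $\theta_+<0$ and an outer barrier with $\theta_+>0$. Applied to $k+\chi g$, it gives a domain $U\supset U_0$ with $\theta_+=-2\chi\ge-c$ on $\partial U$.

Suppose that $\partial U$ meets $\Gamma_\delta$. Take a shortest geodesic from $\partial U$ to $\Gamma$, ending at $x_0$. Near its starting point, bend $\partial U$ away from $U$, keeping the tangent plane and lowering the principal curvatures by $\delta$. The bent surface has no focal point on the closed geodesic. Its normal distance function $\varphi$ is therefore smooth near $x_0$ and satisfies the hypothesis of $(*)$. But the Riccati equation gives $\theta_+\ge-c-C\delta$ at $x_0$, a contradiction.

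Hence $\theta_+=-c$ on $\partial U$, and Theorem 2 is proved.

\heading{3}{An Application of the Geroch Energy}

If every surface of area at most $4\pi$ has a large side and a small side, inverse mean curvature flow can be kept on the small side until its area reaches $4\pi$. We show that this is incompatible with $R>6$. A consistent choice of sides is the analogue of a tangle in graph theory [17]. For an earlier use of this flow to obtain sharp bounds on closed 3-manifolds, see [18].

Let $M$ be a Riemannian 3-sphere, and let $\iota$ be either the identity or an isometric reflection. Let $\mathcal F$ be the family of $\iota$-invariant sets of perimeter at most $4\pi$. It is compact in $L^1$.\medskip

\textbf{Theorem 3.} \textit{If $R>6$, there is no continuous $\tau:\mathcal F\to\{0,1\}$ such that}

(a) \textit{$\tau(M\setminus E)=1-\tau(E)$, and}

(b) \textit{a $C^1$ domain in $\mathcal F$ has $\tau=1$ if and only if it has an invariant connected component with $\tau=1$.}\medskip

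Call a domain \emph{regular} if its boundary is $C^1$ with bounded weak mean curvature. We use the following facts from the theory of Huisken and Ilmanen [19, Sections 1--6].

First, a set which locally minimizes perimeter among sets containing a regular obstacle is regular. Its mean curvature vanishes off the obstacle, and agrees with that of the obstacle almost everywhere on the contact set.

Second, let $E_0$ be a bounded, connected, regular, strictly outward minimizing domain in a complete 3-manifold with conical ends. Then it has a unique weak flow by bounded, connected, regular domains $E_t$, and $|\partial E_t|=e^t|\partial E_0|$. As $s\downarrow t$, $E_s$ converges in $C^1$ to $E_t^+$, the largest set of least perimeter containing $E_t$. Also $E_t^+=E_t$ for almost all $t$. For $0\le r<s$,
\begin{equation}\label{ger}
\int_{\partial E_s}H^2-\int_{\partial E_r}H^2\le\int_r^s\Big(4\pi\chi(\partial E_t)-\int_{\partial E_t}\big(\tfrac12H^2+R\big)\Big)dt.
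\end{equation}
On bounded time intervals, the left side is also at most $C(s-r)$.\medskip

\textit{Proof of Theorem 3.} Suppose that $\tau$ exists. By (b), $\tau(\emptyset)=0$. By compactness there is $\varrho>0$ such that $\tau(E)=\tau(E')$ whenever $|E\triangle E'|<\varrho$. Put
\[
y(E)=16\pi-\int_{\partial E}(H^2+4).
\]
Up to a positive factor, this is the Geroch energy with cosmological constant $3$.

Let $\tau(E)=0$. Among the sets in $\mathcal F$ which contain $E$ and have $\tau=0$, minimize perimeter and then maximize volume. Call such a set $F$ a \emph{hull} of $E$. Invariance is no restriction on nearby competitors $G$, because
\[
|\partial(G\cup\iota G)|+|\partial(G\cap\iota G)|\le2|\partial G|.
\]
So $F$ is a local minimizer for the obstacle $E$.

Suppose that $E$ is regular and connected. Then $F$ is regular and $y(F)\ge y(E)$. By (b), the component of $F$ containing $E$ is a competitor, so $F$ is connected. By (a) and (b), the complement of some component of $M\setminus\overline F$ is a competitor, so $M\setminus\overline F$ is connected. As $M$ is a sphere, $\partial F$ is connected.

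Call $E$ \emph{good} if it is regular and connected, is its own hull, and has $y(E)>0$. A small geodesic ball about a fixed point of $\iota$ has $y=(\frac23R-4+o(1))|\partial E|>0$, so its hull is good. We shall find $\delta>0$ such that every good $E$ lies in a good domain which is not contained in the $\delta$-neighborhood $U_\delta$ of $E$. Iterating then yields an infinite $\delta$-separated subset of $M$, which is absurd.

Let $E$ be good. Embed $M$ isometrically in a Euclidean space. Simon's inequality [20] gives
\[
1\le C\Big(r^{-2}|\partial E\cap B_r|+\int_{\partial E\cap B_r}|\mathbf H|^2\Big)
\]
for balls centered on $\partial E$. Since $y(E)>0$, the surface $\partial E$ is covered by $Cr^{-2}$ balls of any radius $r\le1$. We can therefore fix $\delta$, independent of $E$, with $|U_{3\delta}\setminus E|<\varrho$.

Take a smooth invariant domain $\Omega$ with $U_{2\delta}\Subset\Omega\subset U_{3\delta}$. Enlarge its metric outside $U_{2\delta}$, invariantly, to make it complete with conical ends. Being its own hull, $E$ is strictly outward minimizing in $\Omega$. Let $E_t$ be its flow, up to the time $t_1$ at which the area is $4\pi$. The sets $E_t$ and $E_t^+$ belong to $\mathcal F$, and have $\tau=0$ because $|\Omega\setminus E|<\varrho$.

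Choose a hull $F_t$ of $E_t$ in $M$, and call $t$ \emph{confined} if $F_t\subset U_\delta$. For such $t$,
\[
|\partial F_t|_M\le|\partial E_t^+|_M\le|\partial E_t^+|_\Omega\le|\partial F_t|_\Omega=|\partial F_t|_M.
\]
By the maximality of both sets, $E_t^+=F_t$. In particular $\partial E_t^+$ is connected.

Let $t_*$ be the infimum of the unconfined times, or $t_1$ if there are none. For almost every $t<t_*$ we have $\chi(\partial E_t)\le2$. So \eqref{ger} gives
\[
y(E_s)\ge y(E_r)-\frac12\int_r^sy(E_t)\,dt\qquad(0\le r<s\le t_*).
\]
Thus $y(E_{t_*})\ge e^{-t_*/2}y(E)>0$, which forces $t_*<t_1$.

If $t_*$ is unconfined, then $F_{t_*}$ is the required good domain. Otherwise there are unconfined times $t$ decreasing to $t_*$. Those close to $t_*$ satisfy $E_t\subset U_{2\delta}$ and $y(E_t)>0$, and we take $F_t$. This proves Theorem 3.

\heading{4}{Existence of Trapped Surfaces}

We now prove the two criteria in Theorem 1, arguing by contradiction. Assume that $B$ contains no future or past trapped surface, and write $\A=\A(B)$.

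A set with $P(U)<\A$ cannot have exactly half the volume. Put $\tau_0(U)=1$ if it has more, and $\tau_0(U)=0$ if it has less. If $P(U)+P(U')<\A$, then one of the four pieces determined by $U$ and $U'$ has more than half the volume. Hence
\begin{equation}\label{alg}
\tau_0(U\triangle U')\equiv\tau_0(U)+\tau_0(U')\pmod 2,\qquad \tau_0(U\cap U')=\tau_0(U)\tau_0(U').
\end{equation}

We shall also use doubling. A metric with $H>0$ can be approximated in $C^0$ by metrics whose doubles are smooth, preserving any strict lower bound on $R$ [21]. If $R>6$, a slight rescaling makes the new metric larger than the old one while keeping $R>6$.\medskip

\textit{Part} (ii). Rescale so that $16\pi(\mu-|J|)>6$ and $\A>4\pi$. Theorem 2 with $\sigma=1$ gives $\tilde g\ge g$ with $\tilde R>6$ and $\tilde H>0$. Let $M$ be its smoothed double, let $\iota$ be the identity, and put $\tau(E)=\tau_0(E\cap B)$. This function is continuous and satisfies (a). It satisfies (b) because the components of $E$, together with its complement, partition $B$ with total interface less than $\A$. This contradicts Theorem 3.\medskip

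\textit{Part} (i). Assume in addition that no closed surface has $H<0$. Regard $\partial U$ as a mod 2 flat chain, including its part on $\partial B$, and let $\M$ denote mass in the metric $g$. We claim that
\begin{equation}\label{neck}
\M(\partial U)<\A\quad\text{implies}\quad\tau_0(U)=0.
\end{equation}
Otherwise, minimize $\M(\partial U)+c|U|$ subject to $|U|\ge|B|/2$. For small $c>0$ the minimum is less than $\A$, so the constraint is inactive. The minimizer avoids the strictly mean convex boundary $\partial B$. It is therefore smooth with $H=-c$, contrary to assumption.

Rescale so that $\A>2\pi$ and the left side of \eqref{new} exceeds $3/(8\pi)$. Choose $\kappa,\lambda>0$ with
\[
16\pi(\mu-|J|)>6\kappa,\qquad\theta_+\theta_->4\lambda^2,\qquad\kappa+\lambda^2>1.
\]
Theorem 2 gives $g_1\ge g$ with $R_1>6\kappa$ and $H_1>2\lambda$.

We convert the boundary term into scalar curvature by applying Theorem 2 again, now to the data $(g_1,\lambda g_1)$. Their boundary is untrapped, and
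\[
\Lambda=\sigma(f)^{-2}\left(R_1+6(\lambda+f)^2\right).
\]
Fix $\delta>0$ and $\sigma$ such that $\sigma=1$ on $[-\delta,\delta]$ and $\inf_z\sigma(z)^{-2}(\kappa+(\lambda+z)^2)>1$. This is possible because $\kappa>0$. For every small $\varepsilon$ we obtain a metric $g_2$ with smooth double $M$, such that
\[
R_2>6\ \text{ on }B,\qquad g_2\ge g+\varepsilon^{-2}df^2\ \text{ on }\{|f|<\delta\}.
\]
Let $\iota$ be the reflection of $M$. Then $\mathcal F$ is identified with the sets $E\subset B$ whose $g_2$-perimeter in the interior of $B$ is at most $2\pi$.

The auxiliary data may contain trapped surfaces, so $f$ need not be small, and $g_2\ge g$ may fail where $|f|>\delta$. We define $\tau$ by discarding the part of $\partial E$ which lies there. Fix $\alpha>0$ with $2\pi+3\alpha<\A$. Call $E^*\subset B$ a \emph{trimming} of $E\in\mathcal F$ if
\[
\partial E^*=\partial E\,\llcorner\{|f|<c\}+X,\qquad 0<c<\delta,\qquad\M(X)\le\alpha.
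\]

To construct trimmings, let $\ell(c)$ be the $g$-length of the boundary of $\partial E\,\llcorner\{|f|<c\}$. The coarea formula in $g_2$ gives $\int_0^\delta\ell\,dc\le2\pi\varepsilon$. Identify $B$ with a Euclidean ball, and fill this boundary by a cone $X$. The cone lies in the interior and has mass at most $C\ell(c)$, with $C$ depending only on $g$. Fix $\varepsilon$ so small that, for every $E$, we have $\M(X)\le\alpha/2$ on a set of levels $c$ of measure at least $2\delta/3$. At each such level the resulting cycle bounds a trimming.

Define $\tau(E)=\tau_0(E^*)$. Two trimmings $E^*$ and $E^{**}$, at levels $c\le c'$, satisfy
\[
P(E^*)+\M(\partial(E^*\triangle E^{**}))\le2\pi+3\alpha.
\]
So $\tau$ is well defined, by \eqref{alg} and \eqref{neck}. Property (a) holds because $B\setminus E^*$ is a trimming of $B\setminus E$.

For continuity, let $E_i\to E$, and pass to a subsequence with $\sum|E_i\triangle E|<\infty$. By the coarea formula, for almost every $c$ the chains $\partial E_i\,\llcorner\{|f|<c\}$ converge to $\partial E\,\llcorner\{|f|<c\}$ in the flat norm. Some such $c$ gives trimmings of infinitely many $E_i$. A subsequence of these converges in $L^1$, and the limit is a trimming of $E$ by lower semicontinuity of mass. Hence $\tau(E_i)\to\tau(E)$ along a subsequence, which suffices.

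For (b), let $E_1,E_2\in\mathcal F$ be disjoint, with $g_2$-perimeters adding up to at most $2\pi$. Trim both by cones at a common level. Then $E_1^*\triangle E_2^*$ is a trimming of $E_1\cup E_2$. Moreover $E_1^*\cap E_2^*$ has zero trace on $\partial B$, so \eqref{neck} applies to it. By \eqref{alg},
\[
\tau(E_1)\tau(E_2)=0,\qquad\tau(E_1\cup E_2)=\tau(E_1)+\tau(E_2).
\]
Thus a $C^1$ domain has $\tau=1$ exactly when one of its components in $B$ does. By \eqref{neck} that component meets $\partial B$, so its double is connected.

This verifies (b), and contradicts Theorem 3.

\heading{5}{Sharpness and the Spherically Symmetric Case}

To finish the proof of Theorem 1, take $k=0$ on a geodesic ball of radius $r<\pi/2$ in the unit 3-sphere. It is foliated by convex spheres, so no closed surface in it has $H<0$. The left side of \eqref{new} exceeds $3/(8\pi)$. For the hemisphere, the spherical isoperimetric inequality gives $\mathrm{Rad}_I=\pi/4$ and $\A=2\pi$. So both sides of \eqref{compare} tend to $3/(8\pi)$ as $r\to\pi/2$, and neither constant can be lowered.

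Both criteria can be met. For (i), take $k=0$ and replace a small ball in the unit sphere by a thin neck with mean convex end and $R>5$. Then $\A$ is close to $4\pi$, and \eqref{new} holds. For (ii), take a long unit cylinder, flared slightly at the boundary, with $k=\lambda g$ and $\lambda$ increasing slowly inward from $0$ to $1$. Where $\lambda=1$, attach a large round sphere, keeping $R\ge-1$. Then $16\pi(\mu-|J|)\ge1$, while $\A$ is arbitrarily large.

Finally we recover \eqref{old}. Let $B_r$ be spherically symmetric with area radius $\rho$, and suppose that all centered spheres have $\theta_\pm>0$. By the maximum principle there is no trapped surface. For any $\kappa$ with $6\kappa<16\pi\min(\mu-|J|)$, Theorem 2 gives $\tilde g=ds^2+\tilde\rho^2g_{S^2}$ with $\tilde\rho\ge\rho$ and $\tilde R\ge6\kappa$. The function $G=\tilde\rho(1-\tilde\rho_s^2)-\kappa\tilde\rho^3$ satisfies
\[
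G_s=\tfrac12\tilde\rho^2\tilde\rho_s(\tilde R-6\kappa).
\]
It vanishes at the center. It is positive at the last zero of $\tilde\rho_s$, if there is one, because $\tilde R\le2\tilde\rho^{-2}$ there. Hence $G\ge0$ on the boundary, that is, $\kappa+\tilde H^2/4\le\tilde\rho^{-2}$. Letting the errors tend to zero, and using that $\rho$ is increasing, we obtain
\[
\min_{B_r}(\mu-|J|)+\frac{3}{32\pi}\theta_+\theta_-(r)\le\frac{3}{8\pi\rho(r)^2}\le\frac32\,\frac{\mathrm{Rad}(B_r)}{\mathrm{Vol}(B_r)}.
\]

\begin{center}\textbf{References}\end{center}

{\parindent=0pt\parskip=4pt

[1] K. Thorne, in \textit{Magic without Magic}, edited by J. Klauder (Freeman, San Francisco, 1972), p. 231.

[2] P. Bizon, E. Malec, N. O'Murchadha, Phys. Rev. Lett. \textbf{61}, 1147 (1988).

[3] E. Malec, N. O'Murchadha, Phys. Rev. D \textbf{50}, R6033 (1994).

[4] M. Khuri, \textit{The Hoop Conjecture in spherically symmetric spacetimes}, arXiv:0912.3533.

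[5] R. Schoen, S.-T. Yau, Comm. Math. Phys. \textbf{90}, 575 (1983).

[6] S. Hirsch, D. Kazaras, M. Khuri, Y. Zhang, \textit{Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem}, arXiv:2301.08270.

[7] S.-T. Yau, Adv. Theor. Math. Phys. \textbf{5}, 755 (2001).

[8] S. Raulot, \textit{Dirac eigenvalues and spacetime mean curvature estimates for DEC spin fill-ins}, arXiv:2609.08720.

[9] T.-K. A. Chow, \textit{Sharp fill-in inequalities and rigidity for spin initial data sets}, arXiv:2611.19617.

[10] F. Marques, A. Neves, Duke Math. J. \textbf{161}, 2725 (2012).

[11] Y. Liokumovich, D. Maximo, \textit{Waist inequality for 3-manifolds with positive scalar curvature}, in \textit{Perspectives in Scalar Curvature} (World Scientific, 2023).

[12] H. Bray, M. Khuri, Asian J. Math. \textbf{15}, 557 (2011).

[13] OpenAI, \textit{Boundary graph deformations for the spacetime Penrose inequality}, and companion preprints (2026), github.com/openai/math.

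[14] D. Gilbarg, N. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001).

[15] J. Michael, L. Simon, Comm. Pure Appl. Math. \textbf{26}, 361 (1973).

[16] L. Andersson, J. Metzger, Comm. Math. Phys. \textbf{290}, 941 (2009).

[17] N. Robertson, P. Seymour, J. Combin. Theory Ser. B \textbf{52}, 153 (1991).

[18] H. Bray, A. Neves, Ann. of Math. \textbf{159}, 407 (2004).

[19] G. Huisken, T. Ilmanen, J. Differential Geom. \textbf{59}, 353 (2001).

[20] L. Simon, Comm. Anal. Geom. \textbf{1}, 281 (1993).

[21] C. B\"ar, B. Hanke, \textit{Boundary conditions for scalar curvature}, in \textit{Perspectives in Scalar Curvature} (World Scientific, 2023).

}

\end{document}
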